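# On the Recovery of Time-Domain Waveforms from Frequency Comb Spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

A comb spectrum records the magnitudes of its lines and none of their phases. We determine exactly what is lost when the waveform consists of finitely many tones of amplitude and phase modulation. A carrier whose phase is any trigonometric polynomial is determined by its magnitude spectrum among all constant-envelope signals, up to a constant phase, a time shift and conjugate time reversal. No genericity or small-depth assumption is needed. Among phases with harmonics up to order $d$, any $136d^3$ consecutive lines suffice. Uniqueness persists under amplitude modulation of smaller bandwidth than the phase modulation, and beyond that threshold we list the finitely many solutions. We also classify the ambiguities for arbitrary sums of such waveforms. Finitely many tones cannot be replaced by regularity: a continuum of inequivalent real-analytic phase modulations can share one spectrum. The proofs rest on a prime factorization of the sequence of comb lines, obtained from the Galois theory of its recurrence.

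## 1 Introduction

Frequency combs serve as frequency references in optics [1] and arise in mechanical resonators through wave mixing and overtone generation [2,3]. Their line magnitudes are easy to measure, whereas the phases usually require an additional experiment [4]. Mishra and Ganesan [5] recently computed the spectra of a range of prescribed waveforms. They related symmetry to missing orders and regularity to spectral decay, and observed that magnitudes alone do not determine a waveform. This leaves the inverse question: how much of a modulated waveform does its spectrum determine?

Classical phase retrieval answers this question for time-limited signals, where all ambiguities come from reflecting zeros of an entire Fourier transform [6]. Rosenblatt [7] treated finitely supported distributions by factoring exponential polynomials, and Xia and Xu [8] recently studied unions of intervals. Novikov and Xu [9] construct signals with equal spectra by applying a differential or difference operator and its adjoint to a common function. Even the spectrum and the instantaneous power together can leave uncountably many analytic solutions [10]. The zero-reflection method does not apply to a comb, because its magnitudes are known only at the integers and do not determine those of an interpolating entire function.

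For periodic signals of constant envelope, attention has centred on one integer, the winding number. Kahane showed that the spectrum determines it under sufficient regularity [11], and Bourgain and Kozma showed that continuity is not enough [12]. Tao and Zou have now found the sharp thresholds [13]. The line amplitudes of multitone phase modulation are generalized Bessel functions, whose identities have been studied extensively [14]. We know of no earlier theorem that recovers such a waveform from their magnitudes for an arbitrary number of tones.

Here we prove such a theorem (Theorem 3). It follows from a classification of all ambiguities in a class containing the sinusoidal phase modulation, exponential amplitude modulation and exponential overtone combs of [5], together with their multitone versions (Theorems 1 and 2). For a single carrier, the operator construction of [9] turns out to be the only nontrivial ambiguity. Theorem 4 shows that analyticity cannot replace the finite-tone hypothesis.

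Several tools are borrowed. Passing from differential equations to difference modules follows Loeser and Sabbah [15], and Katz studied the associated groups over finite fields [16]. The two-eigenvalue argument in Lemma 3 is modelled on Serre's treatment of Hodge–Tate weights [17]. The new step is to combine the two growth rates of the recurrence with its lack of finite singularities. Together they force the sequence of comb lines to be prime, up to exponential-polynomial factors.

## 2 Mathematical Structures

### 2.1 Fourier representation and spectral recurrences

Put $\theta=\Omega t$ and $z=e^{i\theta}$, and write a periodic waveform as $x=\sum_n\hat x(n)z^n$. For a sideband comb, $x$ is the complex envelope of $\operatorname{Re}[e^{i\omega_ct}x]$. If $2\omega_c/\Omega\notin\mathbb Z$, the line at $|\omega_c+n\Omega|$ has peak amplitude $|\hat x(n)|$. Overlapping carrier images are treated in Sec. 2.3.4.

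The operations

$$x^*(z)=\overline{x(\bar z)},\qquad x_\kappa(z)=x(\kappa z),\qquad Dx=z\,\frac{dx}{dz}$$

replace $\hat x(n)$ by $\overline{\hat x(n)}$, $\kappa^n\hat x(n)$ and $n\hat x(n)$. The first is conjugate time reversal. We call $y$ *equivalent* to $x$ if $y=e^{i\gamma}x_\kappa$ or $y=e^{i\gamma}(x^*)_\kappa$, with $\gamma$ real and $|\kappa|=1$. Equivalent waveforms have the same magnitude spectrum.

An *exponent* is a Laurent polynomial

$$P(z)=\sum_{j=-b}^{a}p_jz^j,\qquad a,b\ge1,\quad p_ap_{-b}\ne0,\quad p_0=0 .$$

It is *primitive* if the indices $j$ with $p_j\neq0$ have greatest common divisor one. In that case the dilates $P_\kappa$, $\kappa\in\mathbb C^*$, are distinct. A *finite-tone waveform* is a finite sum

$$x=\sum_j h_j(z)\,e^{P_j(z)}, \tag{1}$$

with exponents $P_j$ and Laurent polynomials $h_j$.

For example, $P=i\phi$ gives phase modulation by any nonzero real trigonometric polynomial $\phi$ of mean zero. The choice $P=\eta\cos\theta$ gives the exponential waveforms of [5]. Overtone signals such as $\sin(\gamma+\beta\cos\theta)$ are sums of two terms.

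We use the classical fact that the functions $e^P$, for distinct exponents, are linearly independent over the Laurent polynomials. An *exponential polynomial* is a finite sum $u(n)=\sum_\kappa u_\kappa(n)\kappa^n$ with polynomial coefficients $u_\kappa$. It acts on finite-tone waveforms as the filter

$$u\cdot x=\sum_\kappa u_\kappa(D)\,x_\kappa,\qquad \widehat{u\cdot x}(n)=u(n)\hat x(n). \tag{2}$$

Let $K=\mathbb C(s)$. A *difference module* of step $m$ is a finite-dimensional $K$-space $M$ with an additive bijection $\Psi$ satisfying $\Psi(qw)=q(s+m)\Psi w$ for $q\in K$. A *polynomial lattice* in $M$ is a finitely generated $\mathbb C[s]$-submodule $L$ that spans $M$ and satisfies $\Psi L=L$. Such lattices pass to submodules, duals and tensor products. The degree $\deg w$ is the largest degree in $s$ of the coordinates of $w$ in a fixed basis.

**Fact A** (slopes; [18, Ch. 6], [19, Ch. 14]). *Over $\hat K=\mathbb C((1/s))$, every difference module splits as $\bigoplus_{\nu\in\mathbb Q} M_\nu$, where each nonzero $w\in M_\nu$ satisfies $\deg\Psi^kw=k\nu+O(1)$ for $k\in\mathbb Z$. The $\nu$ that occur are called slopes. The splitting is compatible with submodules. Slopes add in tensor products and change sign in duals. If $M$ is generated by one vector with minimal equation $\sum_jq_j(s)\Psi^jw=0$, its slopes are the negatives of those of the upper convex hull of the points $(j,\deg q_j)$.*

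Let $L_P=\mathbb C[z^{\pm1}]e^P$. We let $s$ act as $D$ and let $\Phi$ be multiplication by $z^{-1}$. Then $\Phi s=(s+1)\Phi$ and $\widehat{\Phi x}(n)=\hat x(n+1)$.

**Lemma 1.** *The $\mathbb C[s]$-module $L_P$ is free, and any $a+b$ consecutive functions $z^je^P$ form a basis. The difference module $V_P=K\otimes L_P$ is irreducible, has the polynomial lattice $L_P$, and has slopes $1/b$ and $-1/a$.*

*Proof.* We have

$$D(z^je^P)=\Big(j+\sum_l l\,p_lz^l\Big)z^je^P. \tag{3}$$

Start from $a+b$ consecutive powers of $z$. By (3), each application of $D$ enlarges their span by exactly $a$ powers at the top and $b$ at the bottom. Counting dimensions gives the basis.

A nonzero submodule of $V_P$ meets $L_P$ in $Ie^P$, where $I$ is a nonzero ideal of $\mathbb C[z^{\pm1}]$ stable under $D$. Differentiation lowers the order of any common zero of $I$, so $I$ is the whole ring.

Finally, (3) with $j=0$ is the minimal equation of $e^P$. Its convex hull has vertices $(-a,0)$, $(0,1)$ and $(b,0)$. ∎

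Thus, for a column $e$ of basis functions, $\hat e(n+1)=C(n)\hat e(n)$ with $C\in GL_{a+b}(\mathbb C[s])$. Both $C$ and its inverse are polynomial.

**Fact B** (Bell [20]; see also [21]). *Let $C\in GL_N(\mathbb C[s])$, let $Z(n+1)=C(n)Z(n)$ for all $n\in\mathbb Z$, and let $F$ be a polynomial. Then $\{n:F(n,Z(n))=0\}$ is the union of a finite set and finitely many two-sided arithmetic progressions.*

This is Bell's theorem for the automorphism $(s,Z)\mapsto(s+1,C(s)Z)$. It applies to every polynomial expression in exponential polynomials, Fourier coefficients of finite-tone waveforms, and their conjugates. In particular, if such an expression vanishes for all large $n$ in a residue class, it vanishes on the whole class.

A first consequence is a converse to the symmetry selection rule of [5].

**Proposition 1.** *A finite-tone waveform has infinitely many missing lines if and only if*

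$$\sum_{j=0}^{m-1}e^{-2\pi i jn_0/m}\,x(\theta+2\pi j/m)=0$$

*for some $m\geq1$ and $n_0\in\mathbb Z$. If $x=he^P\neq0$ with $P$ primitive, only finitely many lines are missing.*

*Proof.* The identity says that $\hat x$ vanishes on $n_0+m\mathbb Z$, so Fact B gives the first claim. For primitive $P$, its $m$ terms have distinct exponents and cannot cancel. ∎

### 2.2 Overtone and Composite Frequency Combs

We first classify the ambiguities of the general waveform (1).

**Theorem 1.** *Let $x$ and $y$ be finite-tone waveforms. There is an integer $m\ge1$ such that, on each residue class $\mathcal R$ modulo $m$, one of the following holds.*

1. *The equality $|\hat x(n)|=|\hat y(n)|$ holds for only finitely many $n\in\mathcal R$.*
2. *It holds for every $n\in\mathcal R$, and*
$$u\,\hat y=v\,\hat x\ \text{ on }\mathcal R\qquad\text{or}\qquad u\,\hat y=v\,\overline{\hat x}\ \text{ on }\mathcal R. \tag{4}$$
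*Here $u$ and $v$ are exponential polynomials with finitely many zeros in $\mathcal R$, and $|u|=|v|$ on $\mathcal R$.*

Conversely, (4) with such $u,v$ implies equal magnitudes on $\mathcal R$, by Fact B. On each residue class, the only ambiguities are therefore conjugate time reversal and the all-pass filters $v/u$.

#### 2.2.1 The group of the recurrence

List the exponents $P_j$ occurring in $x,x^*,y,y^*$. Let $e$ be a column of $N$ functions forming a basis of $\bigoplus_jL_{P_j}$, with recurrence matrix $C\in GL_N(\mathbb C[s])$. Let $Y(n+1)=C(n)Y(n)$ and $Y(0)=I$, so that $\hat e(n)=Y(n)\hat e(0)$.

**Fact C** (van der Put and Singer [18]). *There is an $m\geq1$ with the following property. For each residue class $\mathcal R$ modulo $m$, there are a connected algebraic group $G\subset GL_N(\mathbb C)$ and a matrix $B\in GL_N(K)$ such that*

$$g_n=B(n)^{-1}Y(n)\in G\qquad\text{for all large }n\in\mathcal R,$$

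*and no nonzero regular function $F\in K[G]$ vanishes at $(n,g_n)$ for all large $n\in\mathcal R$.*

To match this with [18], note that the entries of $Y$ and $1/\det Y$ generate a Picard–Vessiot ring of sequences (Prop. 4.1). Its components correspond to residue classes (Cor. 1.16; see also [21]). Each component is a torsor under the identity component $G$ of the Galois group (Thm. 1.13). This torsor has a point $B$ over $\mathbb C(s)$, by the theorems of Tsen and Steinberg (compare Prop. 1.20).

Fix $\mathcal R$. We have $g_{n+m}=\tilde C(n)g_n$, where

$$\tilde C(s)=B(s+m)^{-1}C(s+m-1)\cdots C(s)B(s)\in G(K).$$

The nonvanishing in Fact C also holds on every progression in $\mathcal R$. Suppose that $F$ vanishes at all large points of a progression of difference $km$. The map $F(s,g)\mapsto F(s+m,\tilde C(s)g)$ is an automorphism of the domain $K[G]$. The product of $k$ successive images of $F$ vanishes for all large $n\in\mathcal R$. That product is zero, and hence $F=0$.

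Each representation $(W,\rho)$ of $G$ gives a difference module $K\otimes W$ of step $m$, with

$$\Psi w=\rho(\tilde C(s))^{-1}w(s+m).$$

This construction respects duals and tensor products. The dual of the defining representation gives $(\bigoplus_jV_{P_j},\Phi^m)$, written in the basis $B^{-1}e$.

**Lemma 2.**

(a) *The submodules of $K\otimes W$ are the spaces $K\otimes W_0$, where $W_0$ is a subrepresentation.*

(b) *The group $G$ is reductive, and every $K\otimes W$ has a polynomial lattice.*

(c) *For a character $\chi$ of $G$, the associated module has slope zero. For large $n\in\mathcal R$ we have $\chi(g_n)=r(n)\kappa^n$, with $r\in K$ and $\kappa\in\mathbb C^*$.*

(d) *If $W$ is irreducible and $\dim W>1$, then $K\otimes W$ has a nonzero slope.*

*Proof.* (a) Subrepresentations clearly give submodules. Conversely, let $W'(s)$ be a submodule. Stability under $\Psi$ says that $\rho(g_n)^{-1}W'(n)$ is a fixed subspace $W_0$ for large $n\in\mathcal R$. By Fact C, $\rho(g)W_0=W'(s)$ identically in $s$ and $g$. Taking $g=1$ gives $W'=K\otimes W_0$, and then $W_0$ is invariant.

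(b) Each $V_{P_j}$ is the sum of the $\Phi$-translates of one irreducible $\Phi^m$-submodule, so it is semisimple under $\Phi^m$. By (a), $G$ has a faithful completely reducible representation and is reductive. Every irreducible representation then occurs in a tensor product of copies of the defining representation and its dual. It inherits a polynomial lattice from Lemma 1.

(c) A generator $r\in K^*$ of the lattice satisfies $\Psi r=cr$, where $c$ is a unit of $\mathbb C[s]$ and hence a constant. So the slope is zero and $\chi(\tilde C(s))=r(s+m)/(c\,r(s))$. Multiplying these identities along $\mathcal R$ gives the formula, after rescaling $r$.

(d) Suppose that the only slope is zero, and take $w\ne0$ in a polynomial lattice. In a basis of the lattice, the vectors $\Psi^kw$ have polynomial coordinates of bounded degree. They therefore span a finite-dimensional complex vector space, on which $\Psi$ is $\mathbb C$-linear. An eigenvector spans a one-dimensional submodule, contradicting (a). ∎

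#### 2.2.2 Two slopes force a fundamental representation

Let $G'$ be the derived group of $G$, with semisimple Lie algebra $\mathfrak g'$.

**Lemma 3.** *The defining representation of $G$ is a sum of irreducible representations, each of whose highest weights for $\mathfrak g'$ is a fundamental weight.*

*Proof.* Duals of fundamental representations are fundamental, so we work with the dual. By Lemma 2, it is a sum of irreducible representations $U$, each with $K\otimes U$ inside one $V_{P_j}$. The slopes of $U$ lie in $\{m/b,-m/a\}$, where $a,b$ belong to $P_j$. Both occur, because $\det U$ has slope zero. In particular $\dim U\ge2$.

Write $\hat K\otimes U=U_+\oplus U_-$ for the slope splitting, and let $\Pi$ be the projection onto $U_+$. The three slope components of $\hat K\otimes\operatorname{End}U$ are the eigenspaces of $\operatorname{ad}\Pi$, with eigenvalues $1,0,-1$. The eigenvalue $0$ corresponds to slope zero.

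Let $\mathfrak a$ be a simple ideal of $\mathfrak g'$ that acts nontrivially on $U$. Its image is an irreducible subrepresentation of $\operatorname{End}U$ of dimension at least three. By Fact A, $\operatorname{ad}\Pi$ preserves $\hat K\otimes\mathfrak a$. By Lemma 2(d), it acts there nontrivially. Derivations of a semisimple Lie algebra are inner, so this action equals $\operatorname{ad}h_{\mathfrak a}$ for a nonzero semisimple element $h_{\mathfrak a}\in\hat K\otimes\mathfrak a$. The difference $\Pi-\sum_{\mathfrak a}h_{\mathfrak a}$ commutes with $\mathfrak g'$, and so it is a scalar by Schur's lemma.

Pass to an algebraic closure of $\hat K$. In each $\mathfrak a$, choose a Cartan subalgebra containing $h_{\mathfrak a}$, and choose positive roots taking the values $0$ or $1$ on $h_{\mathfrak a}$. The highest root $\vartheta_{\mathfrak a}$ then takes the value $1$. Let $\lambda$ be the highest weight of $U$, and put $k_{\mathfrak a}=\langle\lambda,\vartheta_{\mathfrak a}^\vee\rangle$. By $\mathfrak{sl}_2$ theory, all the weights

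$$\lambda-\sum_{\mathfrak a}j_{\mathfrak a}\vartheta_{\mathfrak a},\qquad 0\le j_{\mathfrak a}\le k_{\mathfrak a},$$

occur in $U$. Hence $\Pi$ has at least $1+\sum_{\mathfrak a}k_{\mathfrak a}$ distinct eigenvalues. Since $\Pi$ is a projection, $\sum_{\mathfrak a}k_{\mathfrak a}\le1$.

Each $\vartheta_{\mathfrak a}^\vee$ is a combination of all the simple coroots of $\mathfrak a$ with positive integer coefficients. The Dynkin labels of $\lambda$ therefore sum to at most one. Their sum is not zero, because $\dim U\geq2$. ∎

#### 2.2.3 Prime factorization of the spectrum

Let $S$ be a simply connected semisimple group over an algebraically closed field $E$ of characteristic zero. Its Picard group vanishes, so $E[S]$ is a unique factorization domain [22]. The next lemma is a standard type of statement in representation theory, and we include its proof.

**Lemma 4.** *The units of $E[S]$ are the nonzero constants. Every nonzero linear combination of matrix coefficients of fundamental representations is irreducible in $E[S]$.*

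*Proof.* Fix a maximal torus $H$. Order its weight lattice by an injective real linear functional that is positive on the positive roots. This functional is also positive on nonzero dominant weights. For $F\ne0$, expand

$$F(g\tau g')=\sum_\lambda F_\lambda(g,g')\,\lambda(\tau),\qquad \tau\in H,$$

and let $\operatorname{top}F$ be the largest $\lambda$ that occurs. Since $E[S\times S]$ is a domain,

$$\operatorname{top}(F_1F_2)=\operatorname{top}F_1+\operatorname{top}F_2 .$$

The set of weights that occur is invariant under the Weyl group, so $\operatorname{top}F$ is dominant. If $\operatorname{top}F=0$, only the zero weight occurs. Then $F(g\tau g^{-1})=F(1)$, and $F$ is constant because the conjugates of $H$ are dense. This proves the claim about units.

Now write the given combination as $F(g)=\sum_\lambda\operatorname{tr}(X_\lambda\rho_\lambda(g))$, over distinct fundamental weights. Let $\lambda$ be the largest with $X_\lambda\ne0$. Then

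$$F_\lambda(g,g')=\operatorname{tr}\big(X_\lambda\rho_\lambda(g)\,\Pi_\lambda\,\rho_\lambda(g')\big),$$

where $\Pi_\lambda$ projects onto the highest weight line. This function is nonzero, because the matrices $\rho_\lambda(g)$ span the full matrix algebra. Thus $\operatorname{top}F=\lambda$. A fundamental weight is not a sum of two nonzero dominant weights, so one factor in any factorization of $F$ is constant. ∎

*Proof of Theorem 1.* We have $x=\ell(D)e$ for a polynomial row vector $\ell$. For large $n\in\mathcal R$, it follows that

$$\hat x(n)=f(n,g_n),\qquad f(s,g)=\ell(s)B(s)\,g\,\hat e(0).$$

Define $f^*,k,k^*\in K[G]$ in the same way from $x^*,y,y^*$. All four functions are $K$-linear combinations of matrix coefficients of the defining representation.

Suppose that the magnitudes agree infinitely often in $\mathcal R$. By Fact B they agree on a progression, so Sec. 2.2.1 gives

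$$ff^*=kk^*\quad\text{in }K[G]. \tag{5}$$

The magnitudes therefore agree for all large $n\in\mathcal R$, and hence on all of $\mathcal R$. If one of the four functions is zero, both spectra vanish on $\mathcal R$, and we take $u=v=1$. Assume that none is zero.

Let $T$ be the connected centre of $G$, and let $S$ be the simply connected cover of $G'$. Let $E$ be an algebraic closure of $K(T)$. Pull (5) back along the surjection $T\times S\to G$, and regard it as an identity in $E[S]$. By Lemmas 3 and 4, all four factors are irreducible. Unique factorization shows that $k/f$ or $k/f^*$ lies in $E$.

Consider the first case; the second is identical. The ratio $k/f$ is invariant under $G'$, so it is a rational function on the torus $G/G'$. Hence $F_1k=F_2f$, where $F_1$ and $F_2$ are nonzero $K$-linear combinations of characters of $G$.

Evaluate at $(n,g_n)$, apply Lemma 2(c), and clear denominators. This gives $u\hat y=v\hat x$ for large $n\in\mathcal R$, with exponential polynomials $u,v$. By Fact B, the identity holds on all of $\mathcal R$.

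None of $u$, $v$, $\hat x$ vanishes on a progression in $\mathcal R$, because each comes from a nonzero element of $K[G]$. Each therefore has finitely many zeros in $\mathcal R$. Thus $|u|=|v|$ outside a finite subset of $\mathcal R$, and by Fact B on all of it. ∎

### 2.3 Sideband Frequency Combs

#### 2.3.1 Combined amplitude and phase modulation

The *width* $w(h)$ of a Laurent polynomial is the difference between its highest and lowest powers. For a polynomial $q$, the notation $q^*$ means that its coefficients are conjugated.

**Theorem 2.** *Let $x=he^P\ne0$ with $P$ primitive, and let $y=\tilde he^Q$ with any exponent $Q$. Suppose that $|\hat x(n)|=|\hat y(n)|$ for infinitely many $n$. After replacing $y$ by an equivalent waveform, we have $Q=P$ and*

$$x=q(D)x_0,\qquad y=q^*(D)x_0,\qquad \deg q\le\frac{w(h)}{a+b}, \tag{6}$$

*for some $x_0\in L_P$ and some polynomial $q$. Conversely, every pair (6) has identical magnitude spectra.*

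*Consequently, there are at most $2^{\lfloor w(h)/(a+b)\rfloor}$ inequivalent solutions $y$. If $w(h)<a+b$, then $y$ is equivalent to $x$.*

*Proof.* Choose a class $\mathcal R$ for which the second alternative of Theorem 1 holds. Replacing $y$ by $y^*$ if necessary, assume that $u\hat y=v\hat x$ on $\mathcal R$. Multiply $u$ and $v$ by the indicator of $\mathcal R$, which is an exponential polynomial. By (2),

$$\sum_\mu u_\mu(D)\,y_\mu=\sum_\kappa v_\kappa(D)\,x_\kappa. \tag{7}$$

The terms on the right have distinct exponents $P_\kappa$. Each term with $v_\kappa\neq0$ is nonzero, by Lemma 1. Choose such a $\kappa$. Independence of exponentials gives $Q_\mu=P_\kappa$ for some $\mu$. Thus $Q$ is also primitive, $\mu$ is unique, and

$$u_\mu(n)\,\mu^n\,\hat y(n)=v_\kappa(n)\,\kappa^n\,\hat x(n)\qquad(n\in\mathbb Z).$$

By Proposition 1, $\hat x$ has finitely many zeros. The rational function $r=v_\kappa/u_\mu$ therefore satisfies $|r(n)|=|\mu/\kappa|^n$ for infinitely many $n$. Comparing growth rates gives $|\mu/\kappa|=1$, and then $rr^*=1$. After a time shift of $y$, we may take $\mu=\kappa$ and $Q=P$.

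Write $r=c\,q_1/q$, with $q_1$ and $q$ monic and coprime. From $rr^*=1$ we obtain $|c|=1$ and $q_1=q^*$. Absorb $c$ into $y$. Since $L_P$ is free over $\mathbb C[s]$, we have $q(D)y=q^*(D)x$. Choose polynomials with $\alpha q+\beta q^*=1$. Then

$$x_0=\alpha(D)x+\beta(D)y$$

satisfies $q(D)x_0=x$ and $q^*(D)x_0=y$. By (3), applying $q(D)$ increases the width by exactly $(a+b)\deg q$. This gives the degree bound in (6).

The polynomial $q$ is a monic divisor of the greatest common divisor of the coordinates of $x$ in $L_P$. That greatest common divisor obeys the same degree bound, which gives the count. The converse holds because $|q(n)|=|q^*(n)|$ for real $n$. ∎

For a real envelope and a real phase, the condition $w(h)<a+b$ says that the highest harmonic of the envelope is below that of the phase.

For complex envelopes, the threshold is sharp at every phase bandwidth $d\ge2$. Take $\phi=\sin\theta+\cos d\theta$ and

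$$x_\pm=(D\pm i)e^{i\phi}=(\phi'\pm i)e^{i\phi}.$$

These waveforms have equal spectra and equal instantaneous power, and their envelopes have width $2d=a+b$. They are not equivalent. Conjugate reversal changes the phase to $\sin\theta-\cos d\theta$, which is not a translate of $\phi$. No nontrivial time shift preserves $\phi$, and $x_+/x_-$ is not constant.

#### 2.3.2 Known instantaneous power

If the instantaneous power is also known, the competing waveform need not be assumed to have any particular form.

**Corollary 1.** *Let $x=he^P\neq0$ with $P$ primitive. Suppose that $y\in L^2$ satisfies $|\hat y|=|\hat x|$ on $\mathbb Z$ and $|y|=|x|$ almost everywhere. Then $y=\tilde he^Q$ for a Laurent polynomial $\tilde h$ and an exponent $Q$, so Theorem 2 applies.*

*Proof.* Cauchy's estimates for $x$ on circles of radii $2|z|$ and $|z|/2$ show that $y$ extends holomorphically to $\mathbb C^*$, with

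$$|y(z)|\le\sum_n|\hat x(n)|\,|z|^n\le\exp\big[c\,(|z|^a+|z|^{-b})\big]$$

for some constant $c$. The identity

$$y(z)\,\overline{y(1/\bar z)}=x(z)\,\overline{x(1/\bar z)}$$

holds on the unit circle, and hence on $\mathbb C^*$. Its right side has finitely many zeros. Therefore $y=\tilde he^Q$, with $\tilde h$ a Laurent polynomial and $Q$ holomorphic on $\mathbb C^*$.

The growth estimate bounds $\operatorname{Re}Q$ from above near $0$ and $\infty$. Apply the Borel–Carathéodory inequality separately to the positive and negative parts of the Laurent series of $Q$. It shows that $Q$ is a Laurent polynomial, and we absorb its constant term into $\tilde h$.

If $Q$ lacked positive powers, or lacked negative powers, then $\hat y$ would vanish on a half-line. Proposition 1 excludes this, so $Q$ is an exponent. ∎

#### 2.3.3 Multitone phase modulation

**Theorem 3.** *Let $x=Ae^{i\phi}$, where $A\ne0$ and $\phi$ is a nonconstant real trigonometric polynomial with harmonics of order at most $d$.*

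(a) *Every measurable periodic waveform of constant modulus with the same magnitude spectrum as $x$ is equivalent to $x$.*

(b) *Let $y=A'e^{i\psi}$ be another waveform of this type, with the same bound $d$. If $|\hat x(n)|=|\hat y(n)|$ for $136d^3$ consecutive integers $n$, then $y$ is equivalent to $x$.*

*Proof.* Absorb the means of the phases into the amplitudes, and put $P=i\phi$ and $Q=i\psi$.

(a) Let $j$ be the greatest common divisor of the harmonics of $\phi$. Both spectra lie in $j\mathbb Z$, so we may replace $z^j$ by $z$ and assume that $P$ is primitive. Parseval's identity shows that the two constant moduli agree. Now apply Corollary 1 and Theorem 2 with $w(h)=0$.

(b) By (a), it suffices to show that all the magnitudes agree. Let $d_1,d_2\le d$ be the highest harmonics of $\phi$ and $\psi$. In $L_P$, use the basis $z^je^P$ with $-d_1<j\le d_1$.

For $k\geq0$, the coordinates of $z^{-k}e^P$ have degree at most $k/d_1$. This is clear for $k<d_1$. For larger $k$ it follows by induction, on solving (3) with $j=d_1-k$ for its lowest term. The same bound holds for $P^*$, and it holds with $d_2$ for $Q$ and $Q^*$.

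Taking tensor products over $\mathbb C[s]$, consider

$$\mathcal L=(L_P\otimes L_{P^*})\oplus(L_Q\otimes L_{Q^*}).$$

This module is free of rank $R=4d_1^2+4d_2^2\le8d^2$, and $\Phi$ acts on it bijectively. Each $\ell\in\mathcal L$ defines a sequence $\ell[n]$, by multiplying the Fourier coefficients of its tensor factors and summing. These sequences satisfy $(q\ell)[n]=q(n)\ell[n]$ and $(\Phi\ell)[n]=\ell[n+1]$. Take

$$\ell=x\otimes x^*-y\otimes y^*,\qquad \ell[n]=|\hat x(n)|^2-|\hat y(n)|^2 .$$

Let $r\le R$ be the dimension of the $K$-span of all $\Phi^k\ell$, $k\in\mathbb Z$. The vectors $\ell,\dots,\Phi^{r-1}\ell$ form a basis of this span. Choose a nonzero $r\times r$ minor $\Delta(s)$ of their coordinate matrix. That matrix has $4d_1^2$ columns of degree at most $2R/d_1$ and $4d_2^2$ columns of degree at most $2R/d_2$. Hence

$$\deg\Delta\le8R(d_1+d_2)\le128d^3 .$$

Every $\Phi^k\ell$ has polynomial coordinates. Cramer's rule therefore gives

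$$\Delta\cdot\Phi^k\ell\in\sum_{j=0}^{r-1}\mathbb C[s]\,\Phi^j\ell\qquad(k\in\mathbb Z). \tag{8}$$

Since $\deg\Delta+r\le136d^3$, the given interval contains $r$ consecutive integers $n_1,\dots,n_1+r-1$ with $\Delta(n_1)\ne0$. Evaluating (8) at $n_1$ gives $\ell[n_1+k]=0$ for every $k$. ∎

The interval in (b) may lie anywhere, and its length does not depend on the modulation depth. If $\Omega$ is the fundamental frequency of $\phi$, Theorem 2 also shows that any infinite set of lines suffices, without a bound on the number of competing tones.

#### 2.3.4 Overlapping carrier images

Suppose that $2\omega_c/\Omega$ is an integer. The two carrier images then interfere, as emphasized in [5]. After doubling the period if necessary, the real signal has the form $\operatorname{Re}(he^{i\phi})$, with the carrier included in $h$. Its phase modulation is still determined.

**Corollary 2.** *Let $x=\operatorname{Re}(he^{i\phi})$ and $y=\operatorname{Re}(\tilde he^{i\psi})$, where $h,\tilde h$ are Laurent polynomials and $\phi,\psi$ are nonzero real trigonometric polynomials of mean zero. If $|\hat x(n)|=|\hat y(n)|\ne0$ for infinitely many $n$, then*

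$$\psi(\theta)=\pm\phi(\pm\theta+\tau)$$

*for some real $\tau$ and some choice of the two signs.*

*Proof.* Both waveforms are finite-tone, with exponents $\pm i\phi$ and $\pm i\psi$. Apply Theorem 1 on a class containing infinitely many of the given lines. After a possible time reversal, we obtain (7), and both sides are nonzero.

Independence of exponentials gives $\psi=\pm\phi_\kappa$ for some $\kappa\in\mathbb C^*$. For a harmonic $j$ present in $\phi$, reality of both phases requires $\kappa^{-j}=\bar\kappa^{\,j}$. Hence $|\kappa|=1$. ∎

### 2.4 Phase modulation with infinitely many tones

The rigidity in Theorem 3 is not a consequence of smoothness.

**Theorem 4.** *For every $\delta>0$ there is a continuum of pairwise inequivalent waveforms $e^{i\phi}$ with one common magnitude spectrum. Each $\phi$ is real, even, periodic and holomorphic in the strip $|\operatorname{Im}\theta|<\delta$.*

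*Proof.* Put $w_n=e^{-\delta|n|}/(1+n^2)$. The inequality $1+n^2\le2(1+k^2)+2(1+(n-k)^2)$ gives

$$\sum_kw_kw_{n-k}\le4w_n\sum_k\frac1{1+k^2}<13\,w_n .$$

Real even periodic functions therefore form a Banach algebra under the norm $\|f\|=13\sup_n|\hat f(n)|/w_n$. Their Fourier coefficients are real.

On the ball $\|f\|\le1/4$, define $V(f)=1-\sqrt{1-f^2}$ by its power series. The series has nonnegative coefficients, so

$$\|V(f)\|\le\tfrac1{16},\qquad \|V(f_1)-V(f_2)\|\le\tfrac12\|f_1-f_2\| .$$

Set $m_n=w_n/52$, so that $|\widehat{V(f)}(n)|\le m_n/4$. Choose arbitrary signs $\sigma_n=\sigma_{-n}$, and define a map $\mathcal T$ by

$$\widehat{\mathcal Tf}(0)=0,\qquad \widehat{\mathcal Tf}(n)=\sigma_n\sqrt{m_n^2-\widehat{V(f)}(n)^2}\quad(n\ne0).$$

The map $\mathcal T$ preserves the ball. The function $\xi\mapsto\sqrt{m_n^2-\xi^2}$ is $1$-Lipschitz on $|\xi|\le m_n/4$, so $\mathcal T$ is a contraction. Let $f$ be its fixed point. Then $f$ is holomorphic and $|f|<1$ in the strip. Put $\phi=\arcsin f$, so that

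$$x=e^{i\phi}=1-V(f)+if .$$

For $n\neq0$ we have $|\hat x(n)|^2=\widehat{V(f)}(n)^2+\hat f(n)^2=m_n^2$. Parseval's identity then fixes $|\hat x(0)|$. The spectrum is thus independent of the signs, while different signs give different waveforms.

Every waveform constructed has $\hat x(0)>0$ and $\hat x(1)=\hat x(-1)\ne0$. An equivalence between two of them must therefore have $e^{i\gamma}=1$ and $\kappa=\pm1$. Each equivalence class contains at most four of these waveforms. ∎

## 3 Conclusion

For finite-tone waveforms, the limitation of magnitude spectra noted in [5] can be described exactly. On each of finitely many residue classes, the only ambiguities are conjugate time reversal and all-pass ratios of exponential polynomials. For a single carrier with a primitive exponent, these reduce to finitely many reflections of the roots of one polynomial. For pure multitone phase modulation, only the trivial ambiguities remain, and $136d^3$ consecutive lines determine the waveform among phases of bandwidth $d$. Within the finite-tone class, infinitely many missing orders always indicate a time-shift symmetry. Real analyticity alone gives no uniqueness.

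These results concern exact data. We give no noise bound or reconstruction algorithm, and we do not claim that the cubic number of lines is optimal. We also leave open the case of entire phases with infinitely many harmonics, which lies between Theorems 3 and 4.
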